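# One wedge detects localization at a set of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strom showed that a homotopical localization $L$ that commutes with all cofiber sequences of $(N-1)$-connected finite complexes is localization at a set of primes on those complexes, provided $LS^N$ is simply connected and noncontractible. We show that it suffices for $L$ to commute with the single wedge $S^N\vee S^N$. Simple connectivity is then automatic, and the conclusion holds for all $(N-1)$-connected finite-dimensional complexes. We also characterize localization at a set of primes on all $(N-1)$-connected spaces. The results answer Strom's question on suspensions and smash products of localized spheres, and his question on infinite "sphere codes".

## 1. Introduction

Let $f$ be a map of pointed CW complexes and let $L=L_f$ be $f$-localization. "Local" means $f$-local. For a unital subring $R\subseteq\mathbb Q$ and a simply connected space $K$, write $K\to K_R$ for $R$-localization. We say that *$L$ is $R$-localization on $K$* if $K\to LK$ is an $R$-localization.

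The functor $L$ commutes with a cofiber sequence $A\xrightarrow{\alpha}B\to C_\alpha$ exactly when the cofiber of $L\alpha$ is local. Likewise, it commutes with a wedge $A\vee B$ exactly when $LA\vee LB$ is local.

### Previous results

The best previous results that I know are due to Strom.

* **[S1, Theorem 1].** Let $N\ge2$ and suppose $LS^N$ is simply connected and noncontractible. Then $L$ commutes with cofiber sequences of $(N-1)$-connected finite complexes if and only if it is $R$-localization on these complexes for some $R$.
* **[S1, Theorem 2].** For $N=2$, an additional splitting hypothesis characterizes rationalization on all simply connected spaces.
* **[S2, Theorem 1].** Suppose $C$ has finite type and, for some $k$, $\operatorname{map}_*(C,S^n)\simeq *$ for all large $n\equiv1 \pmod k$. Then $\operatorname{map}_*(C,K)\simeq *$ for every simply connected finite-dimensional $K$.

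Strom asks in [S1] whether it suffices, in the first theorem, that $\Sigma LS^n$ and $LS^m\wedge LS^n$ be local for all $m,n\ge N$. He announces this when $f$ factors through a finite-dimensional complex. In [S2] he asks whether the *sphere code* $\{n:\operatorname{map}_*(C,S^n)\simeq *\}$ can be infinite without being all of $\mathbb N$.

### New results

**Theorem 1.** Let $N\ge2$ and suppose $LS^N\not\simeq *$. The following are equivalent.

* (a) For some $R\subseteq \mathbb Q$, $L$ is $R$-localization on all $(N-1)$-connected finite-dimensional CW complexes.
* (b) $L$ commutes with cofiber sequences of $(N-1)$-connected finite complexes.
* (c) $LS^N\vee LS^N$ is local.
* (d) $LS^n$ is a noncontractible co-H-space for $n=N$ and for infinitely many $n>N$.

If $LS^N$ is assumed simply connected, as in [S1], these are also equivalent to each of the following.

* (e) $\Sigma LS^n$ is local and noncontractible for $n=N$ and for infinitely many $n>N$.
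* (f) $LS^n\wedge LS^n$ is local and noncontractible for $n=N$ and for infinitely many $n>N$.
* (g) $L$ commutes with the single cofiber sequence $S^N\times S^N\to *\to\Sigma(S^N\times S^N)$.

Under the hypotheses of Strom's first question, $LS^n\simeq\Sigma^{n-N}LS^N\not\simeq *$, so (e) holds. The answer is therefore yes for every $f$, even without the smash product hypothesis.

For $R\neq\mathbb Q$, "finite-dimensional" cannot be deleted from (a); see §7. The next theorem treats all spaces. Let $U$ be the wedge of countably infinitely many copies of each homotopy type of $(N-1)$-connected finite complex.

**Theorem 2.** Let $N\geq 2$ and suppose $LS^N\not\simeq *$. The following are equivalent.

* (a) For some $R\subseteq\mathbb Q$, $L$ is $R$-localization on all $(N-1)$-connected spaces.
* (b) $L$ commutes with all cofiber sequences of $(N-1)$-connected spaces.
* (c) $L$ commutes with all wedges of two $(N-1)$-connected spaces.
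* (d) $LU\vee LU$ is local.
* (e) $LS^N$ is simply connected and $\Sigma L(U\times U)$ is local.

Both theorems rest on the following two results.

**Theorem 3.** If $n\ge2$ and $LS^n$ is a noncontractible co-H-space, then $L$ is $R$-localization on $S^n$ for some $R$.

**Theorem 4.** Let $R\subseteq\mathbb Q$, and let $K$ be a simply connected finite-dimensional CW complex.

1. If $C$ is any pointed CW complex with $\operatorname{map}_*(C,S^n_R)\simeq *$ for infinitely many $n$, then $\operatorname{map}_*(C,K_R)\simeq *$.
2. If $\Omega S^n_R$ is local for infinitely many $n$, then $K_R$ is local.

Part 1 removes both the finite type hypothesis and the arithmetic progression from the theorem of [S2] quoted above. It also gives the answer no to Strom's second question; see §7.

## 2. Preliminaries

Spaces are pointed and are replaced by CW models when necessary. A map is an *$L$-equivalence* if it induces an equivalence on $\operatorname{map}_*(-,Z)$ for every local $Z$. A space $C$ is *$L$-trivial* if $C\to *$ is an $L$-equivalence. A space $Y$ is *$C$-null* if $\operatorname{map}_*(C,Y)\simeq *$.

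We use the following formal properties freely [F, Chapter 1].

* Local spaces, and $C$-null spaces, are closed under retracts and homotopy limits. A $C$-null space is $(C\wedge A)$-null for every $A$.
* $L$-equivalences are closed under pointed homotopy colimits and under smashing with any space.
* $L$ preserves finite products and connectedness.
* A local space is $C_f$-null, where $C_f$ is the cofiber of $f$. If $Y$ is $C_f$-null, then $\Omega Y$ is local. Both statements follow from the Puppe sequence.

We also use two classical theorems.

**Serre's theorem** (see [MN]). For $d\ge2$ and each prime $p$, the group $\pi_kS^d$ has $p$-torsion for infinitely many $k$.

**The Hilton–Milnor theorem** [M]. For connected $X_i$, the space $\Omega\Sigma\bigvee_iX_i$ is equivalent to the weak product of the spaces $\Omega\Sigma\, w(X)$. Here $w$ ranges over the basic Lie words, and $w(X)$ is the smash product of the letters of $w$. In Milnor's free simplicial group model, the equivalence is a product of commutator maps, so it is strictly natural in the $X_i$. The case of infinitely many $X_i$ follows from the finite case by filtered colimits.

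**Lemma 2.1.** If $N\geq2$ and $S^N\to S^N_R$ is an $L$-equivalence, then so is $K\to K_R$ for every $(N-1)$-connected $K$.

*Proof.* By suspension this holds for $S^n$ with $n\ge N$. On simply connected spaces, $R$-localization commutes with wedges, cofibers and telescopes. Induct over the skeleta of $K$. ∎

The next lemma is standard; see [F, Chapter 4].

**Lemma 2.2.** If $C$ is $L$-trivial and $\tilde H_m(C;\mathbb F_p)\ne0$, then $K(\mathbb Z/p,m)$ is $L$-trivial.

*Proof.* Work simplicially. The reduced free vector space $\tilde{\mathbb F}_p[C]$ is equivalent to the realization of the bar construction
$$[q]\longmapsto\bigvee \tilde{\mathbb F}_p[A_0]\wedge\operatorname{map}_*(A_0,A_1)\wedge\dots\wedge\operatorname{map}_*(A_q,C),$$
where the $A_i$ range over finite pointed sets. For a finite set $C$ this follows from an extra degeneracy. The general case follows by filtered colimits and realization.

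Each term is a wedge of finite powers of $C$, so $\tilde{\mathbb F}_p[C]$ is $L$-trivial. It has $K(\mathbb Z/p,m)$ as a retract. ∎

## 3. Localized spheres

In this section $n\geq 2$, $\iota:S^n\to X=LS^n$ is the localization map, and $\mathbb F$ is a prime field. Call $X$ *thin* if $\tilde H_*(X;\mathbb F)$ has total dimension at most one for every $\mathbb F$.

**Lemma 3.1.** Suppose $X$ is simply connected and $\tilde H_*(X;\mathbb F)\ne0$. Then there are a connected space $M$ and a map $\Sigma M\to X$, nonzero on $\tilde H_*(-;\mathbb F)$, such that $M^{\wedge3}$ is a triple suspension. The space $\Sigma M$ is a sphere or, if $\mathbb F=\mathbb F_p$, possibly a Moore space for $\mathbb Z/p^\infty$.

*Proof.* For $\mathbb F=\mathbb Q$, use the rational Hurewicz theorem.

For $\mathbb F=\mathbb F_p$, let $j\geq 2$ be least such that $\pi=\pi_jX$ is not uniquely $p$-divisible. The $(j-1)$-connected cover $X'\to X$ is a mod $p$ homology equivalence, and $H_jX'=\pi$. If $\pi\ne p\pi$, take $M=S^{j-1}$ and use an element outside $p\pi$.

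Otherwise $\pi$ contains $\mathbb Z/p^\infty$. Let $M$ be the cofiber of $S^{j-1}\to S^{j-1}[1/p]$, and realize the inclusion $\mathbb Z/p^\infty\subseteq\pi$ by a map $\Sigma M\to X'$. By universal coefficients this map is nonzero on $H_{j+1}(-;\mathbb F_p)$. The space $M^{\wedge3}$ is a simply connected Moore space of type $(\mathbb Z/p^\infty,3j-1)$, hence a triple suspension. ∎

**Proposition 3.2.** If $X$ is thin, simply connected and noncontractible, then $\iota$ is an $R$-localization for some $R$.

*Proof.* Suppose that $\tilde H_*(X;\mathbb F_p)$ is nonzero, in degree $d\ge2$. We claim that $\iota$ is a mod $p$ homology equivalence.

The map of Lemma 3.1 is a mod $p$ homology equivalence, so $X^\wedge_p\simeq(S^d)^\wedge_p$. Thus $\iota$ determines an element $\alpha\in\pi_{n-d}(\mathbb S^\wedge_p)$ of the $p$-complete stable stems. If the claim fails, then either $n\ne d$, or $n=d$ and $p$ divides $\alpha$.

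Put $P=S^2\cup_pe^3$. In each of these cases $\alpha^r\wedge P=0$ for some $r$:

* For $n<d$ we have $\alpha=0$.
* For $n=d$, use that $p^2$ kills the stable identity of $P$.
* For $n>d$, use Nishida's theorem that positive-degree elements of the stable stems are nilpotent [N].

The map $\iota^{\wedge r}\wedge P$ is therefore stably null. Its source is finite, so some suspension of it is null. It is also an $L$-equivalence, so $\Sigma^kP$ is $L$-trivial for all large $k$. Hence the mod $p$ homotopy groups of $X$, and so those of $S^d$, vanish in large degrees. This contradicts Serre's theorem and proves the claim.

Next we show that $\iota$ is a rational homology equivalence. If a prime $p$ as above exists, the cofiber of $\iota$ has $p$-divisible reduced homology. The kernel of $\mathbb Z=H_nS^n\to H_nX$ is then $p$-divisible, hence zero, and thinness gives the assertion.

If no such prime exists, $X$ is a rational sphere $S^d_{\mathbb Q}$. The bijection $\iota^*:[X,X]\to\pi_nX$ shows that $\iota\ne0$. So either $n=d$, or $d$ is even and $n=2d-1$. The second case is impossible, because the self-maps of degrees $1$ and $-1$ agree on $\pi_{2d-1}S^d_{\mathbb Q}$.

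Finally, let $R$ invert exactly the primes $p$ with $\tilde H_*(X;\mathbb F_p)=0$. Then $X$ is $R$-local, and $\iota$ is an $R$-homology equivalence. ∎

**Lemma 3.3.** If $X\wedge X$ is local, then $X$ is thin.

*Proof.* Let $\rho:S^n\to S^n$ have degree $(-1)^n$. The twist map of $X\wedge X$ and the map $L\rho\wedge1$ become homotopic after composition with the $L$-equivalence $\iota\wedge\iota$. So they are homotopic. For homogeneous classes $\xi,\eta\in\tilde H_*(X;\mathbb F)$ this gives $\pm\eta\otimes\xi=(L\rho)_*\xi\otimes\eta$. Hence $\xi$ and $\eta$ are linearly dependent. ∎

For a co-H-space $X$ we apply a similar symmetry to commutators in $\Omega X$.

Let $G$ be a connected topological group, and let $I=\tilde H_*(G;\mathbb F)$ be the augmentation ideal of its Pontryagin algebra. Define $c_k:G^{\wedge k}\to G$ by $c_1=\mathrm{id}$ and
$$c_k(g_1\wedge\dots\wedge g_k)=g_1hg_1^{-1}h^{-1},\qquad h=c_{k-1}(g_2\wedge\dots\wedge g_k).$$
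Square brackets denote graded commutators.

**Lemma 3.4.** For homogeneous $z_i\in I$,
$$c_{k*}(z_1\otimes\dots\otimes z_k)\equiv[z_1,[z_2,\dots,[z_{k-1},z_k]\dots]]\pmod{I^{k+1}}.$$

*Proof.* Let $\chi$ be the antipode, and write coproducts as $\sum z'\otimes z''$. The Hopf algebra form of the identity $ghg^{-1}h^{-1}-1=(gh-hg)g^{-1}h^{-1}$ is
$$c_{2*}(z\otimes w)=\sum(-1)^{|z''||w'|}[z',w']\,\chi(z'')\chi(w'')\qquad(z,w\in I).$$
Take $z=z_1$ and $w=c_{k-1*}(z_2\otimes\dots\otimes z_k)$. By induction and naturality of the coproduct, each $w'$ of positive degree can be taken in $I^{k-1}$. Terms in which $z'$ or $w'$ has degree zero vanish. The term with $z''=w''=1$ is $[z,w]$, and all other terms lie in $I^{k+1}$. ∎

**Proof of Theorem 3.** Put $G=\Omega X$. Since $X$ is a co-H-space, the evaluation $e:\Sigma G\to X$ has a homotopy section $s$ [Ga]. In particular $\pi_1X$ is free. If it were nontrivial, $S^1$ would be a retract of $X$, hence local. This would give $0\ne[X,S^1]=[S^n,S^1]=0$. So $X$ is simply connected, and by Proposition 3.2 it suffices to show that $X$ is thin.

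Suppose $\dim\tilde H_*(X;\mathbb F)\ge2$, and model $G$ by a topological group. By the Bott–Samelson theorem, $\Omega s$ induces an algebra map to a tensor algebra,
$$\theta:H_*(G;\mathbb F)\to H_*(\Omega\Sigma G;\mathbb F)=T(I).$$
Let $\theta_k$ be its component of tensor length $k$. The homology suspension is natural and kills decomposables, so $\Sigma\theta_1(z)=s_*e_*(\Sigma z)$ for $z\in I$. Since $\theta_6(I^7)=0$, Lemma 3.4 gives
$$\theta_6c_{6*}(z_1\otimes\dots\otimes z_6)=[\theta_1z_1,[\theta_1z_2,\dots,[\theta_1z_5,\theta_1z_6]\dots]].\tag{1}$$

Let $u:M\to G$ be adjoint to the map of Lemma 3.1. Choose a homogeneous $a\in\tilde H_*(M;\mathbb F)$ with $\xi=e_*\Sigma u_*a\ne0$, and a homogeneous class $\eta\in\tilde H_*(X;\mathbb F)$ independent of $\xi$. Define $x,y\in I$ by $\Sigma x=s_*\xi$ and $\Sigma y=s_*\eta$. These classes are linearly independent, and
$$\theta_1(u_*a)=\theta_1(x)=x,\qquad\theta_1(y)=y.$$

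Write $M^{\wedge3}\simeq\Sigma^3A$, and let $b\in\tilde H_*(A;\mathbb F)$ correspond to $a^{\otimes3}$. Let $\phi$ be the composite
$$A\wedge X^{\wedge3}\xrightarrow{1\wedge s^{\wedge3}}A\wedge(\Sigma G)^{\wedge3}\simeq G\wedge G\wedge M^{\wedge3}\wedge G\xrightarrow{1\wedge1\wedge u^{\wedge3}\wedge1}G^{\wedge6}\xrightarrow{c_6}G.$$
By (1),
$$\theta_6\phi_*(b\otimes\xi\otimes\xi\otimes\eta)=\pm\operatorname{ad}(x)^5y,\qquad
\theta_6\phi_*(b\otimes\eta\otimes\xi\otimes\xi)=\pm[y,\operatorname{ad}(x)^4x].$$
The first expression is nonzero, since the monomial $x^5y$ has coefficient $\pm1$. The second is zero, since $[x,[x,x]]=0$ in any graded associative algebra.

On the other hand, $G$ is local and $1_A\wedge\iota^{\wedge3}$ is an $L$-equivalence. Cyclic permutation of $(S^n)^{\wedge3}$ has degree one. Hence $\phi$ is invariant up to homotopy under cyclic permutation of the three factors $X$. The two expressions therefore agree up to sign, a contradiction. ∎

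## 4. From infinitely many spheres to finite-dimensional complexes

For arbitrary pointed CW complexes put
$$\{C,Y\}_t=\operatorname*{colim}_k\,[\Sigma^{t+k}C,\Sigma^kY]\qquad(t\in\mathbb Z).$$
These Spanier–Whitehead groups carry cofiber sequences in $Y$ to long exact sequences. A class vanishes only if it becomes null after *finitely many* suspensions. So for infinite $C$ these groups need not agree with maps of suspension spectra.

**Proposition 4.1.** Let $Y$ be simply connected. If $\{C,Y^{\wedge n}\}_*=0$ for all $n\ge1$, then $Y$ is $C$-null.

We use the following results of Goodwillie [Go, §1 and Theorems 2.1, 3.5, 6.1]. They apply to any reduced homotopy functor $F$ of pointed spaces; $F$ need not preserve filtered colimits.

* The Taylor approximations are $P_nF=\operatorname{hocolim}_jT_n^jF$. Here $T_nF(Y)$ is the homotopy limit of $F(Y*V)$ over the nonempty subsets $V\subseteq\{0,\dots,n\}$.
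* The fiber of $P_nF(Y)\to P_{n-1}F(Y)$ is $\Omega^\infty\big(\mathbf M_n(Y,\dots,Y)_{h\Sigma_n}\big)$, where $\mathbf M_n$ is a symmetric multilinear functor to spectra.
* $\Omega^\infty\mathbf M_n$ is the multilinearization of the cross effect $\operatorname{cr}_nF$. The multilinearization of a functor $\Phi$, reduced in each variable, is $\operatorname{hocolim}_j\Omega^{nj}\Phi(\Sigma^jX_1,\dots,\Sigma^jX_n)$.
* For simply connected $Y$, the map $Y\to\operatorname{holim}_nP_n\mathrm{Id}(Y)$ is an equivalence.

The use of Hilton–Milnor below follows the familiar computation of the derivatives of the identity; compare [AK].

*Proof.* Let $F=\operatorname{map}_*(C,-)$. It preserves homotopy limits, so $T_n^jF=F\circ T_n^j\mathrm{Id}$, compatibly in $j$ and $n$. We obtain maps
$$F(Y)\to\operatorname{holim}_nP_nF(Y)\to\operatorname{holim}_nF(P_n\mathrm{Id}(Y))$$
whose composite is an equivalence. Thus $F(Y)$ is a retract of the limit of its Taylor tower, whether or not that tower converges. It suffices to prove $\mathbf M_n(Y,\dots,Y)\simeq0$ for all $n\ge1$, since then every $P_nF(Y)$ is contractible by induction.

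Put $H(Z)=\operatorname{map}_*(C,\Omega\Sigma Z)$. For connected $X_1,\dots,X_n$, the Hilton–Milnor theorem gives a natural equivalence
$$\Omega\operatorname{cr}_nF(\Sigma X_1,\dots,\Sigma X_n)\simeq\prod_wH(w(X)).\tag{2}$$
Here $w$ ranges over the basic words involving every letter. We have used that the connectivities of the Hilton–Milnor factors tend to infinity, so that their weak product is equivalent to their product.

By naturality, the stabilization maps that define the multilinearization act on (2) factor by factor. Suppose the $i$th letter occurs $a\ge2$ times in $w$. The stabilization map of that factor in the $i$th variable is adjoint to
$$S^1\wedge H(w(X))\xrightarrow{\Delta\wedge1}S^a\wedge H(w(X))\longrightarrow H(S^a\wedge w(X)).$$
This is null because the diagonal $\Delta:S^1\to S^a$ is null. So stabilizing once in each variable is null on the entire product of the factors with a repeated letter. That product contributes nothing to the multilinearization.

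The finitely many remaining factors are copies of $H(X_1\wedge\dots\wedge X_n)$. The multilinearization of each has homotopy groups $\{C,X_1\wedge\dots\wedge X_n\}_t$ for $t\ge0$. These vanish when every $X_i$ is $\Sigma^kY$. Hence
$$\Omega^{\infty+1}\mathbf M_n(\Sigma^{k+1}Y,\dots,\Sigma^{k+1}Y)\simeq *\qquad\text{for all }k\ge0.$$
By multilinearity, $\mathbf M_n(Y,\dots,Y)\simeq0$. ∎

**Proposition 4.2.** Suppose $\{C,S^2_R\}_*=0$. Then $\tilde H_*(C;\mathbb Q)=0$, and $K_R$ is $C$-null for every simply connected finite-dimensional $K$.

*Proof.* By Proposition 4.1, $S^m_R$ is $C$-null for every $m\ge2$.

*Step 1: $C$ is rationally acyclic.* The space $C\wedge S^2_{\mathbb Q}$ is a wedge of rational spheres. If it has a summand $S^m_{\mathbb Q}$, then both $S^m_R$ and $S^{m+1}_R$ are $S^m_{\mathbb Q}$-null. This is absurd for $R=\mathbb Q$. For $R\ne\mathbb Q$ it contradicts
$$[S^m_{\mathbb Q},S^{m+1}_R]=\operatorname{Ext}(\mathbb Q,R)\ne0.$$

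*Step 2: weak powers of spheres.* Let $Z=S^m_R$ with $m\geq2$, and let $J$ be any set. Let $Z^{(J)}$ be the colimit of the finite subproducts of $Z^J$. We claim that $Z^{(J)}$ is $\Sigma^5C$-null.

Fix $k\ge1$ and put $Q_k=S^3\cup_ke^4$. Let $C_\alpha$ range over the finite pointed subcomplexes of $C$, and put
$$A^t_\alpha=[\Sigma^tC_\alpha\wedge Q_k,Z].$$
For $i\ge3$ the groups $[\Sigma^iC_\alpha,Z]$ are finitely generated $R$-modules. So each $A^t_\alpha$ is a finite abelian group killed by $k^2$.

Higher derived limits of a directed inverse system of finite abelian groups vanish, by Pontryagin duality and exactness of directed colimits. The Bousfield–Kan spectral sequence [BK, XI.7] therefore gives
$$\lim_\alpha A^t_\alpha=[\Sigma^tC\wedge Q_k,Z]=0\qquad(t\ge1).$$
Thus $\lim^s_\alpha A^t_\alpha=0$ for all $s\ge0$ and $t\ge1$.

By compactness, $[\Sigma^tC_\alpha\wedge Q_k,Z^{(J)}]=\bigoplus_JA^t_\alpha$. The module $\bigoplus_J\mathbb Z/k^2$ is injective over $\mathbb Z/k^2$, so it is a summand of $\prod_J\mathbb Z/k^2$. Tensoring with the finite modules $A^t_\alpha$ shows that $\bigoplus_JA^t_\alpha$ is a summand of $\prod_JA^t_\alpha$, naturally in $\alpha$. Derived limits commute with products, so
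$${\lim_\alpha}^s\bigoplus_JA^t_\alpha=0\qquad(s\ge0,\ t\ge1).$$
The same spectral sequence now shows that $Z^{(J)}$ is $(\Sigma C\wedge Q_k)$-null.

The telescope of the spaces $Q_{k!}$ is the cofiber of $S^3\to S^3_{\mathbb Q}$. By Step 1, its smash product with $C$ is $\Sigma^4C$. This proves the claim.

*Step 3: finite-dimensional complexes.* Let $W$ be any wedge of copies of $S^m_R$, where $m\ge2$. Grouping the Hilton–Milnor factors by word length gives
$$\Omega W\simeq\prod_{r\ge1}\Omega\big(S_R^{r(m-1)+1}\big)^{(J_r)}$$
for certain sets $J_r$. By Step 2, $W$ is $\Sigma^5C$-null. The same applies to all suspensions of $W$, so $\{C,W\}_*=0$.

For each $n$, the space $\Sigma^2(K_R)^{\wedge n}\simeq K^{\wedge n}\wedge S^2_R$ has a finite filtration whose quotients are such wedges. Hence $\{C,(K_R)^{\wedge n}\}_*=0$, and Proposition 4.1 applies. ∎

**Proof of Theorem 4.** In part 1, each colimit defining $\{C,S^2_R\}_t$ has a cofinal set of zero terms. So Proposition 4.2 applies.

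In part 2, infinitely many $S^n_R$ are $\Sigma C_f$-null, so again $\{C_f,S^2_R\}_*=0$. Thus the $R$-localization of every simply connected finite-dimensional complex is $C_f$-null.

To pass from null to local, we use the following theorem of Bousfield [B]; see also [BH]. For simply connected $Y$, the cosimplicial resolution by the monad $\Omega\Sigma$ converges:
$$Y\simeq\operatorname*{holim}_{[s]\in\Delta}(\Omega\Sigma)^{s+1}Y.$$

Take $Y=K_R$. By the James splitting and induction, $\Sigma(\Omega\Sigma)^sY$ is a wedge of spaces $\Sigma Y^{\wedge i}$ with $i\ge1$, each $i$ occurring finitely often. Since the connectivity of $\Sigma Y^{\wedge i}$ tends to infinity with $i$, this wedge is the homotopy limit of a tower of finite subwedges. These are $C_f$-null, so the whole wedge is too. Its loop space $(\Omega\Sigma)^{s+1}Y$ is therefore local, and hence so is $Y$. ∎

## 5. Proof of Theorem 1

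Condition (a) implies all the others. Indeed, on simply connected spaces $R$-localization commutes with cofibers, wedges and smash products, and $S^n_R$ is a noncontractible suspension.

Put $X=LS^N$. By Lemma 2.1 and Theorem 4(2), condition (a) follows from:

> $(*)$ For some $R$, $L$ is $R$-localization on $S^N$, and $\Omega S^n_R$ is local for infinitely many $n$.

**(c) ⇒ $(*)$.** The composite of the pinch map with $S^N\vee S^N\to X\vee X$ extends over $X$. Both projections of the extension agree with the identity on $S^N$, so both are homotopic to the identity. Thus $X$ is a co-H-space, and $X=S^N_R$ by Theorem 3. By Hilton–Milnor, the local space $\Omega(X\vee X)$ has $\Omega S_R^{r(N-1)+1}$ as a retract for every $r\ge1$.

**(d) ⇒ $(*)$.** By Theorem 3, $X=S^N_R$, and $LS^n=S^n_{R_n}$ for infinitely many $n>N$. Lemma 2.1 gives $R\subseteq R_n$. If a prime $p$ is invertible in $R_n$, then the degree $p$ map of $S^n$ is an $L$-equivalence. So $\pi_kS^N_R$ has no $p$-torsion for $k\ge n$. By Serre's theorem, $p$ is invertible in $R$. Hence $R_n=R$.

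For the next three implications, $X$ is assumed simply connected.

**(e) ⇒ (d).** If $\Sigma LS^n$ is local, it is $LS^{n+1}$, which is therefore a co-H-space. For $n=N$, Theorem 3 shows that $S^{N+1}\to\Sigma X$ is an $R$-localization. By homology and simple connectivity, so is $S^N\to X$. Thus $X$ is also a co-H-space.

**(f) ⇒ (d).** Lemma 3.3 and Proposition 3.2 give $X=S^N_R$. For each other $n$ in question, $LS^{2n}=LS^n\wedge LS^n$ is simply connected, and it is thin by Lemma 3.3. By Proposition 3.2 it is a sphere localized at a set of primes, hence a co-H-space.

**(g) ⇒ $(*)$.** The local space $\Sigma(X\times X)$ has $\Sigma X\vee\Sigma X$ as a retract. As in the proof of (e) ⇒ (d), we get $X=S^N_R$. By Hilton–Milnor, $\Omega S^{rN+1}_R$ is local for all $r\geq1$.

**(b) ⇒ $(*)$.** Since (b) includes (g), we need only show that $X$ is simply connected.

By (b), $LS^n\simeq\Sigma^{n-N}X$ for $n\ge N$. In particular $LS^{2N-1}$ is simply connected. Apply (b) and van Kampen's theorem to the cofiber sequence
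$$S^{2N-1}\to S^N\vee S^N\to S^N\times S^N.$$
It follows that $\pi_1L(S^N\vee S^N)\to\pi_1X\times\pi_1X$ is an isomorphism. So the images of the two inclusions of $\pi_1X$ into $\pi_1L(S^N\vee S^N)$ commute. Applying the fold map shows that $\pi_1X$ is abelian.

By Theorem 3, $\Sigma X=LS^{N+1}$ is contractible or is some $S^{N+1}_R$. Therefore $\pi_1X=H_1X=H_2\Sigma X=0$. ∎

## 6. Proof of Theorem 2

As before, (a) implies the other conditions. Clearly (c) implies (d), and (b) implies (e) by Theorem 1. So assume (d) or (e).

Passing to retracts gives condition (c) or (g) of Theorem 1. Hence, for some $R$, $L$ is $R$-localization on $(N-1)$-connected finite-dimensional complexes.

**Step 1.** *For every sequence $K_1,K_2,\dots$ of $(N-1)$-connected finite complexes, the space $\bigvee_i\Sigma K_i\wedge S^N_R$ is local.*

In case (d), put $G=\Omega LU$. Then $\Sigma G\wedge G$ is the homotopy fiber of $LU\vee LU\to LU\times LU$. In case (e), put $G=LU$. Then $\Sigma G\wedge G$ is a retract of $\Sigma L(U\times U)$. In both cases $\Sigma G\wedge G$ is local.

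Let $K$ be one of the $K_i$, or the wedge $W=\bigvee_{i\geq1}S^N$. Both $K$ and $\Sigma K$ are finite-dimensional retracts of $U$, so $K_R$ and $\Sigma K_R$ are retracts of $LU$. It follows that $\Sigma K_R$ is a retract of $\Sigma G$. In case (d) this uses that $\Sigma K_R$ is a retract of $\Sigma\Omega\Sigma K_R$.

Consequently $\Sigma G\wedge G$ retracts onto
$$\Sigma W_R\wedge G\simeq\bigvee_i\Sigma G\wedge S^N_R.$$
Retracting the $i$th summand onto $\Sigma K_i\wedge S^N_R$ proves Step 1.

**Step 2.** *$\tilde H_*(C_f;\mathbb F_p)=0$ for every prime $p$ not invertible in $R$.*

We use the universal phantom map of Gray and McGibbon [GM]. Strom [S2] used it to show that his theorem does not extend to arbitrary wedges of finite complexes.

Suppose the assertion fails. Applying Lemma 2.2 to a suspension of $C_f$, we find an even $m\ge N$ such that $E=K(\mathbb Z/p,m)$ is $L$-trivial. Write $E$ as an increasing union of finite $(N-1)$-connected skeleta $E_i$. Put $V=\bigvee_i\Sigma E_i\wedge S^N_R$, which is local by Step 1.

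The telescope description of $E$ gives a cofiber sequence
$$E\wedge S^N_R\xrightarrow{\delta}V\longrightarrow V\longrightarrow\Sigma E\wedge S^N_R.$$
The source of $\delta$ is $L$-trivial, so $\delta$ is null. Hence $\Sigma E\wedge S^N_R\simeq\Sigma^{N+1}E$ is a retract of $V$. Projecting to a suitable summand gives a map
$$\Sigma^{N+1}E\to\Sigma E_i\wedge S^N_R$$
that is nonzero on the bottom mod $p$ homology group.

The suspended fundamental class of $E$ is thus pulled back from a space with bounded mod $p$ cohomology. So all Steenrod operations of large degree kill the fundamental class. This is false, since its $p^r$th powers are nonzero for all $r$. This proves Step 2.

**Step 3.** Proposition 4.2 gives $\tilde H_*(C_f;\mathbb Q)=0$. Together with Step 2, this shows that $f$ is an $R$-homology equivalence. So $K(A,k)$ is local for every $R$-module $A$. By induction up the Postnikov tower and passage to the limit, every simply connected $R$-local space is local. Lemma 2.1 now gives (a). ∎

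## 7. Consequences and sharpness

**Corollary 7.1.** $L$ is rationalization on all simply connected spaces if and only if $LS^2\vee LS^2$ is local and $LS^2$ is noncontractible with only finitely many nonzero homotopy groups.

*Proof.* Necessity is clear. Conversely, Theorem 1 gives $LS^2=S^2_R$, and Serre's theorem forces $R=\mathbb Q$. The assertion of Step 2 in §6 is then vacuous, and Step 3 applies. ∎

**Corollary 7.2.** An infinite sphere code is all of $\mathbb N$.

*Proof.* For $n\ge2$, use Theorem 4(1) with $R=\mathbb Z$. By Proposition 4.2, $C$ is rationally acyclic. So $C$ is connected and $H^1(C;\mathbb Z)=0$, which settles $n\le1$. ∎

**Theorems 1 and 2 describe different classes of functors for every $R\ne\mathbb Q$.** Choose a prime $p$ not invertible in $R$, and let
$$f=(S^2\to S^2_R)\vee(B\mathbb Z/p\to *).$$
Miller's theorem [Mi] says that finite-dimensional complexes are $B\mathbb Z/p$-null. If $K$ is simply connected and finite-dimensional, then $K_R$ has a finite-dimensional model, so it is local. Thus the conditions of Theorem 1 hold. But $L$ kills the $R$-local space $K(\mathbb Z/p,N)$, by Lemma 2.2.

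**Infinitely many spheres are needed in Theorem 1(d)–(f).** Let
$$f=(S^2\to S^2_{\mathbb Q})\vee(S^{m+1}\to *).$$
Then $LS^n=S^n_{\mathbb Q}$ for $2\le n\le m/2$, while $LS^n\simeq *$ for $n>m$. Taking $m$ large shows that no finite set of values of $n$ suffices. It also shows that "noncontractible" cannot be omitted: in (d) this is immediate for $m=N$ odd, and in (e) and (f) it follows by taking $m\ge4N$.
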